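\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Multiparameter perturbation via the trace form]{Multiparameter perturbation of normal matrices via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Parusi\'nski and Rond: a normal matrix $A$ over $\C[[X_1,\ldots,X_n]]$ whose discriminant $\Delta_A$ is a monomial times a unit is unitarily diagonalizable. The proof uses only linear algebra and Hensel's Lemma for simple roots. Its main point is that the projection onto the algebra generated by $A$, taken with respect to the trace form, has no poles.

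The argument also covers real matrices, Henselian subrings, and some discriminants that are not normal crossings.
\end{abstract}

\maketitle

\section{Introduction}

A normal matrix has an orthonormal basis of eigenvectors. When the matrix depends on parameters, one would like this basis and the eigenvalues to be as regular in the parameters as the matrix itself.

For analytic Hermitian matrices and one real parameter this is possible by a theorem of Rellich \cite{Re}; see also \cite{Ka}. Adkins \cite{Ad} gave an algebraic proof, valid for normal matrices of formal power series in one variable. With two or more parameters the statement fails. It becomes true again, locally, after blowing up the parameter space. This was shown by Kurdyka and Paunescu \cite{KP} for symmetric and antisymmetric matrices and by Rainer \cite{Ra1}, \cite{Ra2} for normal ones. Parusi\'nski and Rond \cite[Theorem 2.5]{PR2} then found the local statement behind these results: no blowing-up is needed if the discriminant is a monomial times a unit. See \cite{PRa} for a survey.

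\medskip

In this paper we give a simpler proof of their theorem, which is stated in full as Theorem \ref{thm:main}. Section \ref{sec:henselian} shows that this proof works over Henselian subrings. In Section \ref{sec:beyond} we deduce from it a criterion for diagonalizability and weaken the assumption on the discriminant.

\medskip

The proof in \cite{PR2} is an induction on the size of the matrix and has two substantial ingredients. The first is the Abhyankar--Jung Theorem, together with an argument from \cite{PR1}. It is used to show that the entries of a nonzero traceless matrix satisfying the assumptions generate a principal monomial ideal. The second is a splitting lemma for normal matrices, obtained from Cohn's lemma on the Sylvester equation and the Nash Implicit Function Theorem on the unitary group.

We need neither ingredient, nor the induction. Instead we write $A$ as a polynomial in another normal matrix $B$ whose distinct eigenvalues remain distinct at the origin. Diagonalizing such a matrix is the elementary case of perturbation theory. To find $B$, we project a general constant matrix onto the algebra generated by $A$, orthogonally for the form $\Tr(MN)$. The denominator of this projection is exactly $\Delta_A$. It cancels, because a pole along $X_j=0$ would produce a nonzero matrix that is both normal and nilpotent.

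\medskip

Several of the ideas have antecedents. Reading the discriminant as a Gram determinant of the powers of $A$ is classical, and it underlies the sum of squares formulas of Ilyushechkin \cite{Il} and Roy \cite{Roy}. Trace forms are also used by Hanselka \cite{Ha} to study symmetric matrices in one variable. The closest strategy is that of Grandjean \cite{Gr}. He extends across the discriminant locus a vector bundle attached to $A$, that of the quadrics vanishing on the eigenspaces, and obtains the eigenvalues last. To do so he principalizes a Fitting ideal by blowings-up. Here the algebra generated by $A$ takes the place of that bundle, and the assumption on $\Delta_A$ alone makes it extend.

Recently Dai, Liang, Lu and Zhi \cite{DLLZ} showed that a normal matrix is unitarily diagonalizable if and only if its eigenvalues and spectral projections are power series. Our final Gram--Schmidt step is standard and appears in their proof too. Their criterion leaves the regularity of the eigenvalues and projections to be checked, and this is the difficult part of Theorem \ref{thm:main}. As far as we know, Proposition \ref{prop:nopoles} and its use for this purpose are new.

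\subsection{Notation and conventions}
Let $X=(X_1,\ldots,X_n)$, let $R=\C[[X]]$, and let $K$ be the field of fractions of $R$. A \emph{monomial times a unit} is a series $X^\alpha a$ with $\alpha\in\N^n$ and $a(0)\neq0$. We order $\N^n$ componentwise.

Conjugation acts on the coefficients of a series, fixes the $X_j$, and extends to $K$. The conjugate transpose of a matrix $M$ is denoted by $M^*$. A square matrix is \emph{normal} if $M^*M=MM^*$ and \emph{unitary} if $M^*M=\I$. For any rectangular matrix $M$ over $K$,
\begin{equation}\label{eq:pos}
\Tr(M^*M)=0\quad\Longrightarrow\quad M=0 .
\end{equation}
Indeed, after clearing denominators, this trace is the sum of the squares of the real and imaginary parts of the entries. In a sum of squares in $\R[[X]]$ the terms of lowest degree cannot cancel.

Let $A\in\Mat_d(R)$, and let $\xi_1,\ldots,\xi_d$ be the roots of its characteristic polynomial $P_A$ in an algebraic closure of $K$. Denote the distinct roots by $\lambda_1,\ldots,\lambda_l$ and their multiplicities by $\mu_1,\ldots,\mu_l$. As in \cite{PR2}, $\Delta_A$ is the first nonzero generalized discriminant of $P_A$:
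\begin{equation}\label{eq:disc}
\Delta_A=\sum_{r_1<\cdots<r_l}\ \prod_{i<j}(\xi_{r_i}-\xi_{r_j})^2
=\mu_1\cdots\mu_l\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\end{equation}
Let $W$ be the $l\times d$ Vandermonde matrix $(\xi_r^{\,i})$, $0\le i<l$. The Cauchy--Binet formula for $\det(WW^t)$ gives
\begin{equation}\label{eq:gram}
\Delta_A=\det\big(\Tr(A^{i+j})\big)_{0\le i,j<l}.
\end{equation}

We use Hensel's Lemma only in the following form: if $Q\in R[Z]$ is monic and $z$ is a simple root of $Q_{|X=0}$, then $Q$ has a unique root $b\in R$ with $b(0)=z$.

\section{Diagonalization of normal matrices}\label{sec:diag}

\subsection{The trace projection}
The following fact is standard. It is also used in \cite[Lemma 2.8]{PR2}.

\begin{lemma}\label{lem:nil}
A normal nilpotent matrix $N\in\Mat_d(K)$ is zero.
\end{lemma}

\begin{proof}
The matrix $H=N^*N$ is Hermitian, and it is nilpotent since $N$ commutes with $N^*$. By \eqref{eq:pos}, $H^{2m}=0$ implies $H^m=0$. Hence $H=0$, and $N=0$ by \eqref{eq:pos} again.
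\end{proof}

Fix a normal matrix $A\in\Mat_d(R)$ with $l$ distinct eigenvalues, and let $V=K[A]$ be the algebra of polynomials in $A$ with coefficients in $K$. The elements of $V$ are normal and commute with each other.

The square-free part $S\in K[Z]$ of $P_A$ has degree $l$. The matrix $S(A)$ is nilpotent by the Cayley--Hamilton Theorem, so it is zero by Lemma \ref{lem:nil}. Thus $\I,A,\ldots,A^{l-1}$ span $V$. By \eqref{eq:gram}, their Gram determinant for the bilinear form $\Tr(MN)$ is $\Delta_A\neq0$. So $\dim_K V=l$, and the form is nondegenerate on $V$. Consequently, for every $M\in\Mat_d(K)$ there is a unique $\Pi(M)\in V$ such that
\begin{equation}\label{eq:proj}
\Tr\big(\Pi(M)N\big)=\Tr(MN)\qquad\text{for all }N\in V .
\end{equation}
The map $\Pi$ is a $K$-linear projection of $\Mat_d(K)$ onto $V$. Solving \eqref{eq:proj} by Cramer's rule in the basis $\I,A,\ldots,A^{l-1}$, we get
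\begin{equation}\label{eq:denom}
\Delta_A\,\Pi(M)\in\Mat_d(R)\qquad\text{for all }M\in\Mat_d(R).
\end{equation}

\begin{prop}\label{prop:nopoles}
If $\Delta_A$ is a monomial times a unit, then $\Pi$ maps $\Mat_d(R)$ into itself.
\end{prop}

\begin{proof}
Let $M\in\Mat_d(R)$. By \eqref{eq:denom}, $\Pi(X^\alpha M)\in\Mat_d(R)$ for some $\alpha$. We remove the factors of $X^\alpha$ one at a time. Thus it suffices to show, for any $M\in\Mat_d(R)$, that if $N=X_j\Pi(M)$ has entries in $R$, then so has $\Pi(M)$.

For every $k\ge1$ we have $N^{k-1}\in V$, so \eqref{eq:proj} gives
\[
\Tr(N^k)=X_j\Tr\big(\Pi(M)N^{k-1}\big)=X_j\Tr\big(MN^{k-1}\big)\in X_jR .
\]
Hence all positive powers of $N_{|X_j=0}$ have trace zero. By Newton's identities and the Cayley--Hamilton Theorem, $N_{|X_j=0}$ is nilpotent. It is also normal, because $N$ is. By Lemma \ref{lem:nil} it is zero, that is, $X_j$ divides every entry of $N$.
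\end{proof}

\subsection{Complex normal matrices}

\begin{theorem}[{Parusi\'nski and Rond \cite[Theorem 2.5]{PR2}}]\label{thm:main}
Let $A\in\Mat_d(\C[[X]])$ be a normal matrix such that $\Delta_A$ is a monomial times a unit. Then $D=U^{-1}AU$ is diagonal for some unitary $U\in\Mat_d(\C[[X]])$.

Suppose in addition that the last nonzero coefficient of $P_A$ is a monomial times a unit. Then each nonzero entry of $D$ is a monomial times a unit, and the exponents of these monomials form a totally ordered (hence well ordered) subset of $\N^n$.
\end{theorem}

\begin{proof}
\emph{Step 1. There is $B\in V\cap\Mat_d(R)$ such that $B(0)$ has at least $l$ distinct eigenvalues.}

By Proposition \ref{prop:nopoles}, $\Pi$ is given by a $d^2\times d^2$ matrix over $R$. This matrix is idempotent of rank $l$, so its trace is $l$. Its value at $X=0$ is idempotent of trace $l$, so it has rank $l$ as well. In other words, the complex vector space
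\[
V_0=\{\Pi(C)(0)\ :\ C\in\Mat_d(\C)\}
\]
has dimension $l$. Its elements are commuting normal complex matrices, so they are all diagonal in one basis $e_1,\ldots,e_d$ of $\C^d$. The $d$ diagonal entries are linear forms on $V_0$ that span its dual, so at least $l$ of these forms are distinct. Distinct forms take distinct values outside a finite union of hyperplanes. Hence $B=\Pi(C)$ has the required property for a general $C$.

\smallskip
\emph{Step 2. $A$ is a polynomial in $B$, and the eigenvalues of $B$ are in $R$.}

By Step 1, the matrices $\I,B(0),\ldots,B(0)^{l-1}$ are linearly independent. So the $d^2\times l$ matrix with columns $\I,B,\ldots,B^{l-1}$ has an $l\times l$ minor that is a unit of $R$. These powers therefore form a basis of $V$, and by Cramer's rule every element of $V\cap\Mat_d(R)$ has its coordinates in $R$. Applying this to $A$ and to $B^l$, we find $f,Q\in R[Z]$, with $Q$ monic of degree $l$, such that
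\[
A=f(B),\qquad Q(B)=0 .
\]
Every eigenvalue of $B(0)$ is a root of $Q_{|X=0}$, so this polynomial has $l$ simple roots. By Hensel's Lemma, $Q=(Z-b_1)\cdots(Z-b_l)$, where $b_i\in R$ and the $b_i(0)$ are distinct.

\smallskip
\emph{Step 3. Construction of $U$.}

For each $k$, let $i$ be the index such that $B(0)e_k=b_i(0)e_k$, and put
\[
w_k=\prod_{j\neq i}(B-b_j\I)\,e_k\in R^d .
\]
Then $Bw_k=b_iw_k$, because $Q(B)=0$, and $w_k(0)$ is a nonzero multiple of $e_k$.

Eigenvectors for different eigenvalues are orthogonal, by the usual argument. Namely, let $Bw=b_iw$ and $Bw'=b_jw'$ with $i\neq j$, and put $N=B-b_i\I$. Then $w^*NN^*w=w^*N^*Nw=0$, so $N^*w=0$ by \eqref{eq:pos}. Hence $(b_j-b_i)\,w^*w'=w^*Nw'=0$.

Now apply the Gram--Schmidt process to the $w_k$ belonging to each $b_i$. Their values at $0$ are independent, so every vector $v$ to be normalized satisfies $v(0)\neq0$. Then $v^*v\in\R[[X]]$ has a positive constant term, and hence an invertible square root in $\R[[X]]$. We obtain $d$ orthonormal eigenvectors of $B$ in $R^d$. They are the columns of a unitary matrix $U$ that diagonalizes $B$, and therefore also $A=f(B)$.

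\smallskip
\emph{Step 4. The last assertion.}

We follow \cite{PR2} and include the argument of \cite[Lemma 4.7]{BM}. Up to sign, the last nonzero coefficient of $P_A$ is the product of the nonzero entries of $D$. By \eqref{eq:disc}, every nonzero difference of two diagonal entries divides $\Delta_A$. Since the $X_j$ are prime in $R$, each of these entries and differences is a monomial times a unit.

Suppose that two entries $\lambda=X^\alpha a$ and $\lambda'=X^\beta b$ have incomparable exponents. Write $\lambda-\lambda'=X^\gamma c$. Here $a,b,c$ are units. The monomial $X^\alpha$ occurs in $\lambda$ and not in $\lambda'$, so $\gamma\le\alpha$. Likewise $\gamma\le\beta$. But $X^\gamma$ occurs in $\lambda$ or in $\lambda'$, so $\alpha\le\gamma$ or $\beta\le\gamma$. Thus $\alpha$ and $\beta$ are comparable, a contradiction.
\end{proof}

\subsection{Real normal matrices}
The real normal form follows by the classical argument, as in \cite[Theorem 2.9]{PR2}.

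\begin{cor}\label{cor:real}
Let $A\in\Mat_d(\R[[X]])$ be a normal matrix such that $\Delta_A$ is a monomial times a unit. Then there is an orthogonal $O\in\Mat_d(\R[[X]])$ such that $O^{-1}AO$ is block diagonal, each block being of size one or of the form
\begin{equation}\label{eq:block}
\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad a,b\in\R[[X]],\quad b\neq0 .
\end{equation}
If $A$ is symmetric, then $O^{-1}AO$ is diagonal.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $R^d$ is the orthogonal sum of the modules $E_\lambda=\Ker(A-\lambda\I)$, and each of them has an orthonormal basis. Conjugation maps $E_\lambda$ onto $E_{\bar\lambda}$.

Let $\lambda=a+ib$ with $b\neq0$, and let $v$ run through an orthonormal basis of $E_\lambda$. The pairs $\sqrt2\operatorname{Re}v$, $\sqrt2\operatorname{Im}v$ form a real orthonormal basis of $E_\lambda\oplus E_{\bar\lambda}$, and $A$ acts on each pair by \eqref{eq:block}.

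If $\lambda$ is real, of multiplicity $\mu$, then the real and imaginary parts of the basis vectors of $E_\lambda$ lie in $E_\lambda$. Choose $\mu$ of them that are independent at $0$, and apply the Gram--Schmidt process. Altogether we obtain $d$ real orthonormal vectors, which are the columns of $O$. Finally, a block \eqref{eq:block} is never symmetric.
\end{proof}

\begin{rmk}
The last assertion of Theorem \ref{thm:main} applies to the eigenvalues $a\pm ib$. In the arXiv version of \cite[Theorem 2.9]{PR2} it is stated for the entries of the real form, but it can fail for the entry $a$: take for $A$ the block \eqref{eq:block} with $a=X_1+X_2$ and $b=1$.
\end{rmk}

\section{Henselian subrings}\label{sec:henselian}

Let $\cO$ be a subring of $\C[[X]]$ that is stable under conjugation and has the three properties considered in \cite[Section 4]{PR2}:
\begin{enumerate}
\item[(P1)] $\cO\supset\C[X]$;
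\item[(P2)] $\cO$ is local and Henselian, and $X_1,\ldots,X_n$ generate its maximal ideal;
\item[(P3)] $\cO\cap X_j\C[[X]]=X_j\cO$ for each $j$.
\end{enumerate}
The convergent and the algebraic power series are examples.

\begin{theorem}[Compare Theorem 4.2 of \cite{PR2}]
If $A$ has entries in $\cO$, then in Theorem \ref{thm:main} and Corollary \ref{cor:real} the matrices $U$ and $O$ can be chosen with entries in $\cO$.
\end{theorem}

\begin{proof}
Repeat Section \ref{sec:diag} with $\cO$ and its field of fractions in place of $R$ and $K$. Besides ring operations and conjugation, we divided by series that do not vanish at $0$, we divided by $X_j$ series that vanish on $X_j=0$, and we lifted simple roots. These operations are available by (P2) and (P3). The square root of $v^*v$ in Step 3 is the lift of the positive root of $Z^2-v^*v$ at $X=0$, and it is real by uniqueness.
\end{proof}

\section{Beyond normal crossings}\label{sec:beyond}

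The proof of Theorem \ref{thm:main} yields a criterion that does not require knowing the eigenvalues. Recall that a series $\pi\in\R[[X]]$ generates a \emph{real ideal} if, for all $f_1,\ldots,f_r\in\R[[X]]$, the relation $\pi\mid f_1^2+\cdots+f_r^2$ implies $\pi\mid f_i$ for each $i$.

\begin{theorem}\label{thm:criterion}
Let $A\in\Mat_d(R)$ be normal.
\begin{enumerate}
\item[i)] $A$ is unitarily diagonalizable over $R$ if and only if $\Pi$ maps $\Mat_d(R)$ into itself.
\item[ii)] This is the case if $\Delta_A$ is a unit times a product of series of $\R[[X]]$, each of which generates a real ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1--3 use the assumption on $\Delta_A$ only through the conclusion of Proposition \ref{prop:nopoles}. This gives one implication of i). Conversely, let $A$ be unitarily diagonalizable over $R$. Its spectral projections $P_1,\ldots,P_l$ then lie in $\Mat_d(R)$ and form a basis of $V$. By \eqref{eq:proj},
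\[
\Pi(M)=\sum_{i=1}^l\mu_i^{-1}\Tr(MP_i)\,P_i ,
\]
which has entries in $R$ whenever $M$ has.

If $\pi$ generates a real ideal, then \eqref{eq:pos} holds for matrices over $R/\pi R$, and hence so does Lemma \ref{lem:nil}. The proof of Proposition \ref{prop:nopoles} therefore applies with the factors $\pi$ of $\Delta_A$ in place of the $X_j$. This gives ii).
\end{proof}

Every $\pi\in\R[[X]]$ of order one generates a real ideal, since $\R[[X]]/(\pi)$ is again a ring of real power series. So ii) allows any union of smooth real hypersurfaces, transverse or not. An example is $\Delta_A=X_1^2X_2^2(X_1-X_2)^2$, for which the hypothesis of the Abhyankar--Jung Theorem fails.

\begin{thebibliography}{99}

\bibitem{Ad} W. A. Adkins, \emph{Normal matrices over Hermitian discrete valuation rings}, Linear Algebra Appl. \textbf{157} (1991), 165--174.

\bibitem{BM} E. Bierstone, P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

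\bibitem{DLLZ} Z. Dai, H. Liang, J. Lu, L. Zhi, \emph{An algorithm for diagonalizing matrices of formal power series}, arXiv:2602.08313.

\bibitem{Gr} V. Grandjean, \emph{Re-parameterizing and reducing families of normal operators}, arXiv:1710.02884.

\bibitem{Ha} C. Hanselka, \emph{Characteristic polynomials of symmetric matrices over the univariate polynomial ring}, arXiv:1610.06634.

\bibitem{Il} N. V. Ilyushechkin, \emph{The discriminant of the characteristic polynomial of a normal matrix}, Math. Notes \textbf{51} (1992), 230--235.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KP} K. Kurdyka, L. Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. \textbf{141} (2008), 123--149.

\bibitem{PRa} A. Parusi\'nski, A. Rainer, \emph{Perturbation theory of polynomials and linear operators}, arXiv:2308.01299.

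\bibitem{PR1} A. Parusi\'nski, G. Rond, \emph{The Abhyankar--Jung Theorem}, J. Algebra \textbf{365} (2012), 29--41.

\bibitem{PR2} A. Parusi\'nski, G. Rond, \emph{Multiparameter perturbation theory of matrices and linear operators}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2933--2948; arXiv:1807.04242.

\bibitem{Ra1} A. Rainer, \emph{Quasianalytic multiparameter perturbation of polynomials and normal matrices}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4945--4977.

\bibitem{Ra2} A. Rainer, \emph{Perturbation theory for normal operators}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5545--5577.

\bibitem{Re} F. Rellich, \emph{St\"orungstheorie der Spektralzerlegung I}, Math. Ann. \textbf{113} (1937), 600--619.

\bibitem{Roy} M.-F. Roy, \emph{Subdiscriminant of symmetric matrices are sums of squares}, in: Mathematics, Algorithms, Proofs, Dagstuhl Seminar Proceedings 05021, 2006.

\end{thebibliography}

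\end{document}
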